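\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fvz}{\operatorname{FV}_{\Z}}
\newcommand{\fnorm}[1]{\left\|#1\right\|_{\mathrm{fill}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\begin{document}

\title[Coverings, complexity and integral simplicial volume]{Coverings of consecutive degrees, complexity and integral simplicial volume of torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

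\begin{abstract}
We give a short, elementary proof of the theorem of Bertolotti and Frigerio that complexity and integral simplicial volume of $3$-manifolds are not Lipschitz equivalent. We obtain small fundamental cycles by subtracting two coverings of consecutive degrees, and we bound triangulations from below by counting the saddles of one embedded surface. The first idea also shows, in a few lines and in every genus, that Dehn twists have vanishing integral filling volume.
\end{abstract}

\maketitle

\section{Introduction}

Our $3$-manifolds are closed, connected and oriented. Surfaces embedded in them are closed, but may be disconnected or non-orientable. There are two natural ways to count the tetrahedra needed to build a $3$-manifold $M$. The \emph{$\Delta$-complexity} $\Delta(M)$ is the size of a smallest triangulation (Definition~\ref{def:complexity}), and the \emph{integral simplicial volume} $\|M\|_\Z$ is the size of a smallest integral fundamental cycle (Definition~\ref{def:sv}).

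\subsection*{$\Delta$-complexity versus integral simplicial volume}
Two positive invariants are called \emph{equivalent} if their ratio is bounded away from $0$ and $\infty$. The purpose of this paper is to give a simple proof of the following result of Bertolotti and Frigerio~\cite[Theorem 1]{BF}.

\begin{thm_intro}\label{thm:main}
There are $3$-manifolds $N_1,N_2,\dots$ such that
\[
\lim_{k\to\infty}\frac{\Delta(N_k)}{\|N_k\|_\Z}=+\infty\ .
\]
In particular, the two invariants are not equivalent in dimension $3$.
\end{thm_intro}

We use the same family of manifolds as~\cite{BF}. Let $T=\R^2/\Z^2$, let $f(x,y)=(x+y,y)$ be the linear Dehn twist, and let $M_n$, $n\geq 1$, be the mapping torus of $f^n$. We take $N_k=M_{k(k+1)}$. Theorems~\ref{thm:lower} and~\ref{thm:upper} below give
\[
\frac{\Delta(N_k)}{\|N_k\|_\Z}\ \geq\ \frac{k(k+1)}{4(2k+1)\,\|M_1\|_\Z}\ \geq\ \frac{k}{8\,\|M_1\|_\Z}\ ,
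\]
and this proves Theorem~\ref{thm:main}. Apart from basic algebraic topology and Morse theory on surfaces, the only external ingredient is the classical fact that piecewise linear surfaces in $3$-manifolds can be smoothed.

\subsection*{$\Delta$-complexity of torus bundles}
The first estimate says that complexity grows linearly.

\begin{thm_intro}\label{thm:lower}
For every $n\geq 1$ we have $n/4\leq \Delta(M_n)\leq n\,\Delta(M_1)$.
\end{thm_intro}

In~\cite{BF}, linear growth is deduced from the work of Lackenby and Purcell on handle structures and spine graphs~\cite{LP1,LP2}, together with the fact that Dehn twists are undistorted in the mapping class group. We use neither of these.

Our route belongs to a different line of work. Jaco, Rubinstein and Tillmann~\cite{JRT} bounded complexity from below by means of the normal surface dual to a mod $2$ cohomology class, and Lemma~\ref{lem:dual} is a crude form of their idea (see also~\cite{Swartz,Nakamura}). The least genus of a non-orientable surface was determined for lens spaces by Bredon and Wood~\cite{BW}. For torus bundles it was determined by Du and Wang~\cite{DW}, who rely on Przytycki's classification of incompressible surfaces in $T\times[0,1]$~\cite{Prz}. A linear lower bound can also be extracted from~\cite{Nakamura} and~\cite{DW}, so we claim no novelty for the estimate itself. We prove the little that we need directly, by following the slope of level curves, a technique familiar from~\cite{FH,HT}. The argument applies to arbitrary surfaces and triangulations, so it requires no incompressibility, no classification and no structure theory of minimal triangulations.

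\subsection*{Filling volume and integral simplicial volume}
The second estimate comes from a single observation: $M_{k(k+1)}$ is covered by $M_k$ with degree $k+1$ and by $M_{k+1}$ with degree $k$, and fundamental cycles can be subtracted.

\begin{thm_intro}\label{thm:upper}
For every $k\geq 1$ we have $\|M_{k(k+1)}\|_\Z\leq (2k+1)\,\|M_1\|_\Z$.
\end{thm_intro}

This replaces the explicit construction of singular chains in~\cite[Section 3]{BF}. That construction yields a finer, logarithmic, bound along the powers of $4$, but no rate is needed for any statement considered here. Bertolotti and Had\v{z}iosmanovi\'c~\cite{BH} have since carried out explicit constructions on tori of every dimension. They also found examples for Theorem~\ref{thm:main} with Anosov monodromy, again using~\cite{LP2} for the lower bound. Our argument can be viewed as an integral version of Gromov's remark that a self-map of degree at least $2$ forces the real simplicial volume to vanish~\cite{Gromov}. We have not seen it used in this way before.

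The same idea recovers the other central result of~\cite{BF}. It concerns the integral filling volume $\fvz$ introduced in~\cite{BF0} (Definition~\ref{def:fv}). We write $S\rtimes_h S^1$ for the quotient of $S\times[0,1]$ by $(w,0)\sim(h(w),1)$.

\begin{thm_intro}\label{thm:twist}
If $h$ is a Dehn twist of a closed oriented surface $S$, then $\fvz(h)=0$ and $\|S\rtimes_{h^n}S^1\|_\Z=o(n)$.
\end{thm_intro}

Since $f$ is isotopic to a Dehn twist supported in an annulus, Theorems~\ref{thm:lower} and~\ref{thm:twist} show that there is no need to pass to a subsequence:

\begin{cor_intro}
The ratio $\Delta(M_n)/\|M_n\|_\Z$ tends to $+\infty$ as $n\to\infty$.
\end{cor_intro}

The statements of~\cite{BF} about Anosov and pseudo-Anosov maps play no role in Theorem~\ref{thm:main}, and we do not revisit them.

\subsection*{Plan of the paper}
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:coverings}, Theorem~\ref{thm:twist} in Section~\ref{sec:twists}, and Theorem~\ref{thm:lower} in Section~\ref{sec:complexity}. A reader interested only in Theorem~\ref{thm:main} may skip Section~\ref{sec:twists}.

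\section{Coverings and simplicial volumes}\label{sec:coverings}

Singular chains have integer coefficients and carry the norm $\|\sum a_i\sigma_i\|_1=\sum|a_i|$, where the simplices $\sigma_i$ are distinct. Continuous maps do not increase this norm.

\begin{defn}\label{def:sv}
The \emph{integral simplicial volume} $\|M\|_\Z$ is the least value of $\|z\|_1$ over the cycles $z$ representing the fundamental class of $M$.
\end{defn}

We regard $M_n$ as the quotient of $T\times\R$, with its standard orientation, by the group generated by
\[
\tau_n(x,y,t)=(x+ny,\,y,\,t+1)\ .
\]

\begin{lemma}\label{lem:coverings}
For all $d,n\geq 1$ there are orientation-preserving $d$-sheeted coverings in both directions, $M_{dn}\to M_n$ and $M_n\to M_{dn}$.
\end{lemma}

\begin{proof}
The maps $P(x,y,t)=(x,y,dt)$ and $Q(x,y,t)=(dx,y,t)$ satisfy $P\tau_{dn}=\tau_n^dP$ and $Q\tau_n=\tau_{dn}Q$. Hence they descend to the required coverings.
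\end{proof}

\begin{varthm}[Theorem~\ref{thm:upper}]
For every $k\geq 1$ we have $\|M_{k(k+1)}\|_\Z\leq (2k+1)\,\|M_1\|_\Z$.
\end{varthm}

\begin{proof}
Take a minimal fundamental cycle of $M_1$ and replace each simplex by the sum of its $n$ lifts along $M_n\to M_1$. This gives a fundamental cycle $z_n$ of $M_n$ of norm $n\|M_1\|_\Z$. By Lemma~\ref{lem:coverings} there are maps
\[
\varphi\colon M_k\to M_{k(k+1)}\ ,\qquad \psi\colon M_{k+1}\to M_{k(k+1)}
\]
of degrees $k+1$ and $k$ respectively. Therefore $\varphi_*z_k-\psi_*z_{k+1}$ is a fundamental cycle of $M_{k(k+1)}$, and its norm is at most $(2k+1)\|M_1\|_\Z$.
\end{proof}

\section{The integral filling volume of Dehn twists}\label{sec:twists}

In this section we use the same letter for a map and for the chain map it induces. The \emph{filling norm} $\fnorm{c}$ of a boundary $c$ is the least norm of a chain with boundary $c$. It satisfies the triangle inequality, and continuous maps do not increase it.

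\begin{defn}[\cite{BF0}]\label{def:fv}
Let $h$ be an orientation-preserving homeomorphism of a closed oriented surface $S$, and let $z$ be a fundamental cycle of $S$. The \emph{integral filling volume} of $h$ is
\[
\fvz(h)=\lim_{n\to\infty}\frac{\fnorm{h^nz-z}}{n}\ .
\]
\end{defn}

The numerator is subadditive in $n$, because
\begin{equation}\label{eq:subadditive}
h^{m+n}z-z=h^m(h^nz-z)+(h^mz-z)\ .
\end{equation}
So the limit exists and is finite by Fekete's Lemma. It is independent of $z$, since adding $\partial w$ to $z$ changes the numerator by at most $2\|w\|_1$.

\begin{varthm}[Theorem~\ref{thm:twist}]
If $h$ is a Dehn twist of a closed oriented surface $S$, then $\fvz(h)=0$ and $\|S\rtimes_{h^n}S^1\|_\Z=o(n)$.
\end{varthm}

\begin{proof}
The twist is given by $h(x,y)=(x+y,y)$ on an annulus $A=\R/\Z\times[0,1]$ in $S$, and it is the identity outside the interior of $A$. A triangulation of $S$ having $A$ as a subcomplex yields a fundamental cycle $z=a+z'$, where $a$ represents a generator of $H_2(A,\partial A)$ and $hz'=z'$. Thus $h^nz-z=h^na-a$ is a cycle in $A$, and it bounds in $A$ because $H_2(A)=0$. Let $\ell(n)$ be its filling norm in $A$. By~\eqref{eq:subadditive}, the limit $L=\lim \ell(n)/n$ exists and is finite.

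The self-map $g_d(x,y)=(dx,y)$ of $(A,\partial A)$ has degree $d$ and satisfies $h^dg_d=g_dh$. Since $3-2=1$, there are a $2$-chain $e$ in $\partial A$ and a $3$-chain $w$ in $A$ such that
\[
a=g_3a-g_2a+e+\partial w\ .
\]
Apply $h^{6n}-1$, which kills $e$, to get
\[
(h^{6n}-1)a=g_3(h^{2n}-1)a-g_2(h^{3n}-1)a+\partial(h^{6n}-1)w\ .
\]
Hence $\ell(6n)\leq \ell(2n)+\ell(3n)+2\|w\|_1$. Dividing by $n$ and passing to the limit gives $6L\leq 5L$. So $L=0$, and $\fvz(h)=0$.

For the second assertion we close up a prism, as in~\cite{BF0}. The usual subdivision of $z\times[0,1]$ is a relative fundamental cycle of $S\times[0,1]$ of norm at most $3\|z\|_1$. Its image in $S\rtimes_{h^n}S^1$ has boundary $\pm(h^nz-z)$, lying in the fiber $S\times\{1\}$. Filling this boundary inside the fiber produces a fundamental cycle. Thus $\|S\rtimes_{h^n}S^1\|_\Z\leq 3\|z\|_1+\ell(n)=o(n)$.
\end{proof}

\section{Triangulation complexity of nilmanifolds}\label{sec:complexity}

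A \emph{triangulation} of a $3$-manifold is a presentation of it as finitely many tetrahedra with their faces glued affinely in pairs. Two faces of the same tetrahedron may be glued together.

\begin{defn}\label{def:complexity}
The \emph{$\Delta$-complexity} $\Delta(M)$ is the least number of tetrahedra in a triangulation of $M$.
\end{defn}

For a surface $F$ we put $b(F)=\dim H_1(F;\Z/2)$. We show that a small triangulation gives a surface with small $b$ in every mod $2$ homology class, and then that one class in $M_n$ contains no such surface.

\subsection{The surface dual to a mod $2$ class}
We use the following standard form of the uniqueness of piecewise linear and smooth structures in dimension $3$ (see~\cite{Moise,Hamilton,Munkres}): in a smooth $3$-manifold, a surface that is piecewise linear with respect to some triangulation is ambient isotopic to a smooth surface.

\begin{lemma}\label{lem:dual}
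Let $M$ be a smooth $3$-manifold. Every $\alpha\in H^1(M;\Z/2)$ is Poincar\'e dual to a smooth embedded surface $F$ with $b(F)\leq 2\Delta(M)$.
\end{lemma}

\begin{proof}
Fix a minimal triangulation and represent $\alpha$ by a cellular cocycle. Mark the midpoint of each edge on which the cocycle equals $1$. Every triangle has either no marked side or exactly two, and in the latter case we join the two marks by a segment.

On each tetrahedron the cocycle is the coboundary of a $2$-colouring of the four vertices. So the segments in its faces, if there are any, bound one flat triangle or quadrilateral, which separates the two colours. These polygons match in pairs across the faces and close up into a disc around each mark. They therefore form a closed embedded surface $F$. It crosses the marked edges once and misses the others, so it is dual to $\alpha$.

The triangulation has $2\Delta(M)$ triangles, and each contains at most one $1$-cell of $F$. Hence $b(F)\leq 2\Delta(M)$. Finally, we smooth $F$ by an isotopy.
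\end{proof}

\subsection{Slopes and saddles}
Let $\gamma=\R/\Z\times\{0\}\subset T$ be the twisting curve. We also view it as a loop in a fiber of $M_n$.

\begin{prop}\label{prop:genus}
If a smooth embedded surface $F\subset M_n$ has odd intersection number with $\gamma$, then $b(F)\geq n/2$.
\end{prop}

\begin{proof}
After a small isotopy, the height $t\colon F\to\R/\Z$ is a Morse function with distinct critical values, and $0$ is a regular value. For $t\in\R$, let $C_t\subset T$ be the slice at height $t$ of the preimage of $F$ in $T\times\R$. Invariance under $\tau_n$ gives $C_{t+1}=f^n(C_t)$.

\begin{step}[The slope increases by $n$]
For regular $t$, the slice $C_t$ is a union of disjoint simple closed curves. It has odd intersection number with $\gamma$, so some component has homology class $(p,q)\in\Z^2$ with $q$ odd. In particular $q\neq 0$. All essential components are parallel, so the \emph{slope} $s(t)=p/q\in\Q$ is well defined. It is constant between consecutive critical values. Since $f^n(p,q)=(p+nq,q)$, we have
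\[
s(1)=s(0)+n\ .
\]
\end{step}

\begin{step}[The slope jumps by at most $2$]
Let $t$ be a critical value. The slice $C_t$ consists of disjoint circles and one further component. This component is a point at a maximum or minimum. At a saddle it is the union of two simple loops $u,v$ that meet only at the saddle point. We call the saddle \emph{crossing} if $u$ and $v$ cross there in $T$. Their algebraic intersection number $u\cdot v$ in $T$ is $\pm1$ at a crossing saddle, and $0$ at any other saddle.

As $\varepsilon\to0$, each component of $C_{t\pm\varepsilon}$ collapses to a point, to one of the circles of $C_t$, or to a closed path in $u\cup v$ that runs along each of $u$ and $v$ at most once. So its homology class is zero, or the class of one of the circles, or $iu+jv$ with $i,j\in\{0,\pm1\}$. A circle of $C_t$ has intersection number zero with all these classes, while
\[
|(iu+jv)\cdot(i'u+j'v)|=|ij'-ji'|\,|u\cdot v|\leq 2\,|u\cdot v|\ .
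\]
Now let $(p,q)$ and $(p',q')$ be the classes of essential components of $C_{t-\varepsilon}$ and $C_{t+\varepsilon}$. Their intersection number is $pq'-p'q$, and
\[
|s(t+\varepsilon)-s(t-\varepsilon)|=\frac{|pq'-p'q|}{|qq'|}\leq|pq'-p'q|\ .
\]
Hence $s$ jumps only at crossing saddles, and there by at most $2$. By Step 1, the number $m$ of crossing saddles of $F$ is at least $n/2$.
\end{step}

\begin{step}[Crossing saddles give independent classes]
Let $u_i,v_i\subset F$ be the loops at the $i$-th crossing saddle. Near that point $F$ is a graph over the fiber, so $u_i$ and $v_i$ cross in $F$ as well, and they meet nowhere else. Loops at different saddles lie at different heights, so they are disjoint. Thus the mod $2$ intersection form of $F$ satisfies $u_i\cdot v_j=\delta_{ij}$. It follows that $u_1,\dots,u_m$ are linearly independent in $H_1(F;\Z/2)$, and $b(F)\geq m\geq n/2$.
\end{step}
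\end{proof}

\subsection{Linear growth of the complexity}
It remains to compare the two bounds on $b(F)$.

\begin{varthm}[Theorem~\ref{thm:lower}]
For every $n\geq 1$ we have $n/4\leq \Delta(M_n)\leq n\,\Delta(M_1)$.
\end{varthm}

\begin{proof}
Triangulations lift to coverings, so Lemma~\ref{lem:coverings} gives $\Delta(M_{dn})\leq d\,\Delta(M_n)$. This proves the upper bound.

Suppose that $n$ is even. The homomorphism $\Z^2\to\Z/2$, $(p,q)\mapsto p \bmod 2$, is invariant under $f^n$, so it extends to $\pi_1(M_n)=\Z^2\rtimes\Z$. We obtain a class $\alpha\in H^1(M_n;\Z/2)$ with $\alpha(\gamma)=1$. The dual surface $F$ given by Lemma~\ref{lem:dual} has odd intersection number with $\gamma$, so Proposition~\ref{prop:genus} yields
\[
n/2\leq b(F)\leq 2\Delta(M_n)\ .
\]
If $n$ is odd, then $\Delta(M_n)\geq\Delta(M_{2n})/2\geq n/4$ by the even case.
\end{proof}

\end{document}
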